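\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,geometry,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathcal Q}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\diag}{\operatorname{diag}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Central configurations of the Coulomb $n$-body problem]{Nondegeneracy and finiteness of planar central configurations for the Coulomb $n$-body problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 70F10; Secondary 14P10, 78A35}
\keywords{Coulomb $n$-body problem, central configuration, nondegeneracy, Pfaffian}

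\begin{abstract}
We study $n$ particles with masses $m_k$ and charges $e_k$ that interact by Coulomb's law. For every $n\ge 2$ we prove that all planar central configurations with nonzero multiplier are nondegenerate, both in the plane and in space, unless $(m,e)$ lies on an algebraic hypersurface. We also prove that they form finitely many similarity classes unless $(m,e)$ lies in an algebraic set of codimension two. The proof bounds the rank strata of a skew-symmetric matrix attached to a configuration. It thereby reduces the problem to one uncharged body, whose singular sequences have only four possible diagrams. The Newtonian equations are the special case $e=m$, which our result does not settle.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Particles with masses $m_1,\dots,m_n>0$ and charges $e_1,\dots,e_n\ne0$ move under Coulomb's law according to
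\[
m_k\ddot q_k=\sum_{l\ne k}\frac{e_ke_l(q_k-q_l)}{|q_k-q_l|^3},\qquad k=1,\dots,n.
\]
Let $q_c$ be their center of mass. A configuration $q=(q_1,\dots,q_n)$ of distinct points is \emph{central} if
\begin{equation}\label{eqn:cc}
-\lambda m_k(q_k-q_c)=\sum_{l\ne k}\frac{e_ke_l(q_k-q_l)}{|q_k-q_l|^3},\qquad k=1,\dots,n,
\end{equation}
for a real \emph{multiplier} $\lambda$. Throughout the paper $\lambda\neq0$ and $q_k\in\R^2$.

When $\lambda>0$, these are the configurations of a classical atom or molecule that can rotate rigidly in their plane. When $\lambda<0$, they are the planar equilibria of ions in harmonic wells, known as Coulomb crystals \cite{DO}. When $\lambda<0$ and $e_k=m_k$ for all $k$, they are the central configurations of celestial mechanics. Two classical questions of that subject therefore have a counterpart here.

\medskip
\noindent\textbf{Nondegeneracy Problem:} \emph{Are all central configurations nondegenerate for almost all values of the parameters?}

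\smallskip
\noindent\textbf{Finiteness Problem:} \emph{How small is the set of parameters that admit infinitely many similarity classes of central configurations?}
\medskip

In the Newtonian case Chazy \cite{Chazy} assumed that nondegeneracy always holds, and Smale \cite{Smale} raised the question for almost all masses. Palmore \cite{Palmore} showed that exceptional masses exist. Finiteness was proved by Hampton and Moeckel \cite{HM} for four bodies, and by Albouy and Kaloshin \cite{AK} for five bodies outside a set of masses of codimension two. Recent preprints treat all positive masses for five bodies \cite{CT,LL5} and for six \cite{Six}. For arbitrary $n$, Liu and Liu \cite{LL} have just proved finiteness outside a hypersurface, and generic finiteness on every hyperplane through the origin that contains a positive mass vector. To our knowledge, neither generic nondegeneracy nor finiteness outside codimension two is known for arbitrary $n$.

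Less is known about charged particles. The three-body case was studied in \cite{PSSY}. Continua of central configurations occur for special charges \cite{AP}, by the mechanism of Roberts' example \cite{Roberts}. We know of no earlier answer to either problem for arbitrary $n$.

In this paper we answer the first problem affirmatively for the planar Coulomb problem with any number of bodies. For the second we show that the exceptional set has codimension at least two. The precise statement is Theorem~\ref{thm:main}. The Newtonian parameters form a subspace that could lie inside our exceptional sets, so we do not settle the Newtonian questions.

The idea is to solve \eqref{eqn:cc} for the parameters. The radial equations determine the masses. The angular equations say that the vector of charges lies in the kernel of a skew-symmetric matrix. For odd $n$ this kernel is never trivial, so there is a single main family of solutions and it suffices to examine one member. For even $n$ a nontrivial kernel has dimension at least two, so one charge can be switched off without moving any body. The main work is to show that, apart from collinear configurations, larger kernels are too rare to matter.

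Several ingredients come from earlier work. Counting dimensions in the space of configurations and parameters is the method of Moeckel \cite{Moeckel}. The different behavior of skew-symmetric systems for odd and even $n$ was used by Albouy and Moeckel \cite{AM} for the collinear inverse problem, and by Renner and Sicardy \cite{RS} for co-orbital satellites. Adding bodies of zero mass is the method of Xia \cite{Xia}. Singular sequences in the coordinates $z,w$ are due to Albouy and Kaloshin \cite{AK}. Part (b) of Theorem~\ref{thm:test} is an analogue, for charges of either sign, of the finiteness of equilibria in the restricted problem studied by Zhou \cite{Zhou}.

Section~\ref{sec:wedge} introduces regular solutions and wedge matrices. Section~\ref{sec:test} studies an uncharged body by singular sequences, and Section~\ref{sec:rank} bounds the rank strata of wedge matrices. Sections~\ref{sec:col}, \ref{sec:odd} and \ref{sec:even} treat the three remaining families of solutions. The main result is in Section~\ref{sec:main}.

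\section{Regular solutions and wedge matrices}\label{sec:wedge}

\subsection{Normalized central configurations}
By a translation and a dilation we arrange that $q_c=0$ and $\lambda=\pm1$. Write $q_k=(x_k,y_k)$, $r_{kl}=|q_k-q_l|$ and $\mu_k=-\lambda m_k/e_k$. Then \eqref{eqn:cc} becomes
\begin{equation}\label{eqn:G}
G_k:=\mu_kq_k-\sum_{l\ne k}e_l\,r_{kl}^{-3}(q_k-q_l)=0,\qquad k=1,\dots,n.
\end{equation}
Conversely, \eqref{eqn:G} implies $q_c=0$, because $\sum e_kG_k=-\lambda\sum m_kq_k$. The vector $e_kG_k$ is the gradient with respect to $q_k$ of
\[
F=\sum_{k<l}\frac{e_ke_l}{r_{kl}}-\frac\lambda2\sum_k m_k|q_k|^2 .
\]
A normalized central configuration is \emph{nondegenerate} if the kernel of the Hessian of $F$ on $(\R^2)^n$ consists of the infinitesimal rotations. It is \emph{nondegenerate in space} if the same holds on $(\R^3)^n$.

Until Section~\ref{sec:main} we let $e$ and $\mu$ be arbitrary vectors of $\R^n$. A \emph{solution} is a triple $(q,e,\mu)$ that satisfies \eqref{eqn:G}, with $q_1,\dots,q_n$ distinct. A body with $e_k=0$ is a \emph{test body}.

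\subsection{Regular solutions}
To a solution we attach the $2n\times2n$ matrix $H=\partial G/\partial q$, computed with $e$ and $\mu$ fixed, and the $n\times n$ matrix $N$ defined by
\[
(Nh)_k=\mu_kh_k-\sum_{l\ne k}e_l\,r_{kl}^{-3}(h_k-h_l).
\]
The infinitesimal rotation of $q$ lies in $\ker H$. By \eqref{eqn:G}, the vectors $x=(x_k)$ and $y=(y_k)$ lie in $\ker N$.

\begin{definition}
A solution is \emph{regular} if
\begin{enumerate}
\item[(R1)] every $q_k$ is nonzero, and $\sum_k e_kq_k/|q_k|^3\ne0$;
\item[(R2)] $\rank H=2n-1$;
\item[(R3)] $\ker N$ is spanned by $x$ and $y$.
\end{enumerate}
\end{definition}

At a planar configuration, the Hessian of $F$ on $(\R^3)^n$ is obtained from $H\oplus N$ by multiplying the rows of body $k$ by $e_k$. Hence a regular central configuration is nondegenerate both in the plane and in space. Condition (R1) will serve to handle a body at the origin.

\subsection{Wedge matrices}
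Let $\Q_n$ be the set of configurations of $n$ distinct nonzero points of $\R^2$. It is a connected open subset of $\R^{2n}$. We call $q\in\Q_n$ \emph{radial} if all $q_k$ lie on one line through the origin. We say that $q$ is in \emph{general position} if $q_k\wedge q_l\ne0$ and $|q_k|\ne|q_l|$ for all $k\ne l$. Here $\wedge$ denotes the determinant of two vectors.

\begin{definition}
Let $a(p,p')=(p\wedge p')/|p-p'|^3$. The \emph{wedge matrix} of $q\in\Q_n$ is the skew-symmetric matrix $A(q)$ with off-diagonal entries $a(q_k,q_l)$. We put
\[
\Q_{n,c}=\{q\in\Q_n:\dim\ker A(q)=c\}.
\]
\end{definition}

The set $\Q_{n,c}$ is empty unless $n-c$ is even, and $\Q_{n,n}$ is the set of radial configurations. Taking the wedge product and the scalar product of $G_k$ with $q_k$, we see that for $q\in\Q_n$ the system \eqref{eqn:G} is equivalent to
\begin{equation}\label{eqn:A}
A(q)e=0,\qquad \mu_k=|q_k|^{-2}\sum_{l\ne k}e_l\,r_{kl}^{-3}\,q_k\cdot(q_k-q_l).
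\end{equation}
Since $\mu$ is determined, we write such a solution as $(q,e)$.

For $n\ge3$, substitute this expression for $\mu$ into $H$ and $N$, and let $\delta(q,e)$ be the product of three factors: the number $|\sum e_kq_k/|q_k|^3|^2$, the sum of the squares of the minors of $H$ of order $2n-1$, and the sum of the squares of the minors of $N$ of order $n-2$. Then $\delta$ is a homogeneous polynomial in $e$ whose coefficients are analytic on $\Q_n$. If $q$ is not radial, then $x$ and $y$ are independent, so
\begin{equation}\label{eqn:delta}
\text{a non-radial solution $(q,e)$ is regular}\iff\delta(q,e)\ne0 .
\end{equation}

\subsection{Remarks on dimension}
All sets whose dimension we estimate are semialgebraic. We use the following standard facts \cite[Chapters 2 and 9]{BCR}.
\begin{itemize}
\item If $f:X\to Y$ is semialgebraic and its fibers have dimension at most $d$, then $\dim X\le\dim Y+d$.
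\item For any semialgebraic $f:X\to Y$ and $d\geq0$, the points whose fiber has dimension at least $d$ form a semialgebraic set of dimension at most $\dim X-d$.
\item An infinite semialgebraic set contains an \emph{arc}, by which we mean an embedded open interval that is analytic and semialgebraic. A semialgebraic set of dimension one is a finite union of points and arcs.
\item Taking the Zariski closure does not change the dimension.
\end{itemize}
The parameters and the rotation account for $2n+1$ dimensions. Our goal is to prove that the solutions that are not regular form a set of dimension at most $2n$.

\section{Singular sequences for a test body}\label{sec:test}

Fix $q\in\Q_n$ and a nonzero $e\in\R^n$. For $p$ in $\Omega=\R^2\setminus\{0,q_1,\dots,q_n\}$ put
\[
E(p)=\sum_l\frac{e_l(p-q_l)}{|p-q_l|^3},\qquad V(p)=\sum_l\frac{e_lq_l}{|p-q_l|^3},\qquad g(p)=\sum_le_l\,a(p,q_l).
\]
Then $g=p\wedge V=-p\wedge E$. A test body at $p$ must satisfy $E(p)=\mu_0p$ for some real $\mu_0$. It must therefore lie on the \emph{balance curve}
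\[
\Gamma=\Gamma(q,e)=\{p\in\Omega:g(p)=0\}.
\]

\subsection{The four diagrams}
For $p=(p_1,p_2)$ let $z=p_1+ip_2$ and $w=p_1-ip_2$. Let $z_l,w_l$ be the corresponding coordinates of $q_l$. The numbers $z_l$ are nonzero and distinct, and so are the numbers $w_l$. Put
\[
\zeta_l=z-z_l,\qquad \omega_l=w-w_l,\qquad \sigma_l=|p-q_l|^{-3},\qquad\text{so that}\quad\sigma_l^2\zeta_l^3\omega_l^3=1 .
\]
We also need
\begin{equation}\label{eqn:bc}
b_l:=-2i\,a(p,q_l)=\sigma_l(w_l\zeta_l-z_l\omega_l),\qquad
c_l:=\frac{\partial b_l}{\partial z}=\frac{\sigma_l}2\Big(\frac{3z_l\omega_l}{\zeta_l}-w_l\Big).
\end{equation}

Let $\gamma\subset\Omega$ be an arc. The restrictions of $z,w,\sigma_1,\dots,\sigma_n$ to $\gamma$ generate a field of transcendence degree one over $\C$. It is the field of meromorphic functions of a compact Riemann surface, and every rational identity among these functions that holds on $\gamma$ holds on the whole surface. Neither $z$ nor $w$ is constant, since $w=\bar z$ on $\gamma$. Hence the surface has a point where $z=z_1$.

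A sequence of other points converging to that point is a \emph{singular sequence}. Along it we write $f\prec h$ if $f/h\to0$, and $f\approx h$ if $|f/h|$ is bounded away from $0$ and $\infty$. We have $\zeta_1\to0$ and $\zeta_l\approx1$ for $l\ne1$. Up to relabeling the bodies other than the first, there are four possible \emph{diagrams}.

\medskip
\begin{center}
\begin{tabular}{c|l|l}
Diagram & Limit of $w$ & Orders of the $\sigma_l$\\ \hline
I & finite, different from all $w_l$ & only $\sigma_1$ is unbounded\\
II & $w_2$ & only $\sigma_1$ and $\sigma_2$ are unbounded\\
III & $w_1$ & only $\sigma_1$ is unbounded\\
IV & $\infty$ & $\sigma_l\to0$ and $\sigma_l\prec\sigma_1$ for $l\ne1$
\end{tabular}
\end{center}
\medskip

\begin{lemma}\label{lem:bounded}
If $w$ has a finite limit and $b_1$ is bounded, then the diagram is III and $\omega_1/\zeta_1\to w_1/z_1$.
\end{lemma}

\begin{proof}
By \eqref{eqn:bc}, $|w_1-z_1\omega_1/\zeta_1|=|b_1|\,|\zeta_1|^{1/2}|\omega_1|^{3/2}\to0$.
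\end{proof}

\subsection{Rules for a test body}

\begin{theorem}\label{thm:test}
Let $q\in\Q_n$ and $e\neq0$.
\begin{enumerate}
\item[(a)] \textbf{(Rule of Smoothness)} The gradient of $g$ vanishes at only finitely many points of $\Gamma$, and $\dim\Gamma=1$.
\item[(b)] \textbf{(Rule of Equilibria)} For every $\mu_0\in\R$, the equation $E(p)=\mu_0p$ has finitely many solutions in $\Omega$.
\item[(c)] \textbf{(Rule of Normal Stiffness)} If $q$ is in general position, then $V$ has finitely many zeros in $\Omega$.
\end{enumerate}
\end{theorem}

\begin{proof}
We may discard the bodies with $e_l=0$. If one of the three sets were infinite, it would contain an arc, and its equations would hold along a singular sequence. We exclude the four diagrams in each case.

(a) The equations give $\sum e_lb_l=0$ and $\sum e_lc_l=0$.

In Diagrams I and III, the terms $b_l,c_l$ with $l\ne1$ are bounded. Hence $b_1$ and $c_1$ are bounded too. But Lemma~\ref{lem:bounded} and \eqref{eqn:bc} give $c_1/\sigma_1\to w_1\ne0$, a contradiction.

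In Diagram II, we have $b_1\approx\sigma_1$ and $b_2\approx\sigma_2$, and the other $b_l$ are bounded. The first equation gives $\sigma_1\approx\sigma_2$. Now $c_1\approx\sigma_1/\zeta_1$ and $c_2\approx\sigma_2$, and the other $c_l$ are bounded. So $c_1$ is the only term of maximal order in the second equation, which is impossible.

In Diagram IV, we have $b_l\approx\sigma_lw$ for all $l$. So $b_1$ is the only term of maximal order in the first equation.

This proves the finiteness claim, which implies $\dim\Gamma\le1$. On every sufficiently small circle around $q_1$, the term $e_1a(p,q_1)$ takes large values of both signs while the other terms of $g$ stay bounded. Each such circle meets $\Gamma$, so $\Gamma$ is infinite.

(b) The equations are
\[
\sum e_l\sigma_l\zeta_l=\mu_0z,\qquad \sum e_l\sigma_l\omega_l=\mu_0w .
\]
In Diagrams I and III, the only unbounded term of the second equation is $e_1\sigma_1\omega_1$, since $|\sigma_1\omega_1|=|\zeta_1|^{-3/2}|\omega_1|^{-1/2}$.

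In Diagram II, each equation has exactly two unbounded terms. They give $|\zeta_1|^{-1/2}\approx|\omega_2|^{-3/2}$ and $|\zeta_1|^{-3/2}\approx|\omega_2|^{-1/2}$. Thus $\zeta_1\approx\omega_2^3\approx\zeta_1^9$, which contradicts $\zeta_1\to0$.

In Diagram IV, dividing the second equation by $w$ gives $e_1\sigma_1\to\mu_0$. The first equation then gives $\mu_0z_1=0$, so $\mu_0=0$. Now $e_1\sigma_1\omega_1$ is the only term of maximal order in the second equation.

(c) The equations are $\sum e_l\sigma_lz_l=0$ and $\sum e_l\sigma_lw_l=0$. In Diagrams I, III and IV the term with $l=1$ is the only one of maximal order. In Diagram II we use the combination
\[
\sum e_l\sigma_l(z_lw_2-w_lz_2)=0 .
\]
The term with $l=2$ vanishes. Since $q_1\wedge q_2\ne0$, the term with $l=1$ is the only unbounded one.
\end{proof}

\begin{proposition}\label{prop:add}
Let $(q,e)$ be a regular solution with $n\ge2$. There is a finite set $X\subset\Gamma(q,e)$ such that adding test bodies at any distinct points of $\Gamma(q,e)\setminus X$ gives a solution that satisfies \emph{(R1)} and \emph{(R2)}. If $q$ is in general position, then $X$ can be chosen so that the new solution is regular.
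\end{proposition}

\begin{proof}
On $\Gamma$ we have $E(p)=M(p)p$, where $M(p)=p\cdot E(p)/|p|^2$. Test bodies do not act on any body. Therefore (R1) persists, and the new matrices are block triangular. A test body at $p$ adds the diagonal block $M(p)I-DE(p)$ to $H$, and the diagonal entry $\nu(p)=M(p)-\sum e_l\sigma_l$ to $N$. It suffices to show that these are invertible for all but finitely many $p\in\Gamma$.

If $p\in\Gamma$ and $DE(p)v=M(p)v$, then
\[
Dg(p)v=-v\wedge E(p)-p\wedge DE(p)v=-M(p)\,(v\wedge p+p\wedge v)=0 .
\]
Suppose the block is singular at infinitely many points. By the Rule of Smoothness, it is singular along an arc $p(t)$ of $\Gamma$ on which $\nabla g\ne0$. By the computation above, its kernel there is the tangent line, so $DE\,\dot p=M\dot p$. Differentiating $E=Mp$ along the arc gives $\dot M=0$. This contradicts the Rule of Equilibria.

Finally, $\nu(p)p=-V(p)$ on $\Gamma$. If $q$ is in general position, the Rule of Normal Stiffness shows that $\nu$ has finitely many zeros on $\Gamma$. Away from them the kernel of $N$ remains two-dimensional, which gives (R3).
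\end{proof}

\section{Rank rules for wedge matrices}\label{sec:rank}

\subsection{Deleting one body}

\begin{lemma}[Rule of Deletion]\label{lem:delete}
Let $q=(q',p)\in\Q_{n,c}$, and suppose that some vector of $\ker A(q)$ has a nonzero last entry. Then $q'\in\Q_{n-1,c-1}$. Moreover, every nonzero $\xi\in\ker A(q')$ satisfies $(\xi,0)\in\ker A(q)$ and $p\in\Gamma(q',\xi)$.
\end{lemma}

\begin{proof}
The last column of $A(q)$ is a combination of the other columns. By skew-symmetry the same holds for the last row. Deleting both leaves the rank unchanged. The first $n-1$ entries of $A(q)(\xi,0)$ vanish, hence so does the last one, which is $\sum\xi_l\,a(p,q_l)$.
\end{proof}

If $c\ge1$, the hypothesis holds after relabeling the bodies. If $c\ge2$, a nonzero $\xi$ exists, and its balance curve has dimension one. Therefore
\begin{equation}\label{eqn:step}
\dim\Q_{n,c}\le\dim\Q_{n-1,c-1}+1\qquad(c\ge2).
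\end{equation}
Iterating this inequality gives $\dim\Q_{n,c}+c\le2n+1$. We need to gain one more dimension, and we do so by moving two bodies at once.

\subsection{Deleting two bodies}

\begin{lemma}\label{lem:kernel}
Let $\gamma,\gamma'$ be disjoint arcs in $\R^2\setminus\{0\}$. If the functions $a(\cdot,p')$, $p'\in\gamma'$, span a finite-dimensional space of functions on $\gamma$, then $\gamma$ lies on a line through the origin.
\end{lemma}

\begin{proof}
Choose distinct points $q_2,\dots,q_s\in\gamma'$ whose functions span the space. For any other $q_1\in\gamma'$, the function $b_1$ is a linear combination of $b_2,\dots,b_s$ on $\gamma$.

Let $C$ be the compact Riemann surface of the field generated by $z$ and $w$ on $\gamma$. It does not depend on $q_1$. Only finitely many points of $C$ satisfy $w\in\{\infty,w_2,\dots,w_s\}$. Take any $q_1$ such that $z\ne z_1$ at all these points.

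Along a singular sequence with $z\to z_1$, the function $w$ has a finite limit and $b_2,\dots,b_s$ are bounded. Hence $b_1$ is bounded. Lemma~\ref{lem:bounded} gives a point of $C$ where $z=z_1$, $w=w_1$ and $dw/dz=w_1/z_1$. There are infinitely many choices of $q_1$, so the meromorphic function $z\,dw/dz-w$ has infinitely many zeros on $C$. It vanishes identically, and $w/z$ is constant on $\gamma$.
\end{proof}

\begin{theorem}[Rule of Two Bodies]\label{thm:two}
Let $n\ge3$ and let $q\in\Q_{n,1}$. The set
\[
T(q)=\{(p,p'):(q,p,p')\in\Q_{n+2,3}\}
\]
has dimension at most $2$. If $q$ is in general position, it has dimension at most $1$.
\end{theorem}

\begin{proof}
Let $\xi$ span the kernel of $A=A(q)$, and put $\Gamma=\Gamma(q,\xi)$. Fix a matrix $P$ with $APA=A$. For $(p,p')\in T(q)$ write
\[
A(q,p,p')=\begin{pmatrix}A&B\\-B^{T}&D\end{pmatrix}.
\]
This matrix has rank $n-1$, as does $A$. So its last two columns are combinations of the first $n$, which means that $B=AK$ and $D=-B^TK$ for some matrix $K$. Consequently
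\[
B^T\xi=-K^TA\xi=0,\qquad D=K^TAK=-B^TPB .
\]
The first identity says that $T(q)\subset\Gamma\times\Gamma$, so $\dim T(q)\le2$. The second gives
\begin{equation}\label{eqn:schur}
a(p,p')=-\sum_{k,l}P_{kl}\,a(q_k,p)\,a(q_l,p').
\end{equation}

Suppose that $q$ is in general position and $\dim T(q)=2$. Then $T(q)$ contains a product $\gamma\times\gamma'$ of arcs of $\Gamma$, which are disjoint because $p\neq p'$ on $T(q)$. By \eqref{eqn:schur} and Lemma~\ref{lem:kernel}, $\gamma$ lies on a line $\R u$ with $|u|=1$. Since $\gamma\subset\Gamma$, we have
\begin{equation}\label{eqn:line}
\sum_l\frac{\xi_l\,(u\wedge q_l)}{(t^2-2t\,u\cdot q_l+|q_l|^2)^{3/2}}=0
\end{equation}
for $t$ in an interval.

No column of $A$ vanishes, so $\xi$ has at least two nonzero entries. At most one $q_l$ is parallel to $u$. Hence some numerator in \eqref{eqn:line} is nonzero. The roots of the $l$-th quadratic have modulus $|q_l|$, so no two of the quadratics share a root. Continue \eqref{eqn:line} analytically toward a root that belongs to a nonzero numerator. Exactly one term becomes unbounded, a contradiction.
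\end{proof}

\begin{theorem}[Rule of Large Kernels]\label{thm:large}
If $3\le c<n$, then $\dim\Q_{n,c}\le2n-c$. Hence the solutions $(q,e)$ with $q\in\Q_{n,c}$ form a set of dimension at most $2n$.
\end{theorem}

\begin{proof}
By \eqref{eqn:step} and induction on $c$, it suffices to treat $c=3$. Then $n\ge5$, or else the set is empty. After relabeling, two applications of the Rule of Deletion show that a point of $\Q_{n,3}$ has the form $(q,p,p')$ with $q\in\Q_{n-2,1}$ and $(p,p')\in T(q)$.

We apply the Rule of Two Bodies. The configurations $q$ in general position contribute a set of dimension at most $2(n-2)+1$. The other configurations $q$ form a set of dimension at most $2(n-2)-1$, over which the fibers have dimension at most $2$. Both contributions have dimension at most $2n-3$.
\end{proof}

Over $\Q_{n,0}$ the only solutions have $e=0$, and these also form a set of dimension at most $2n$. The cases that remain are $c=n$, $c=1$ and $c=2$.

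\section{The collinear case}\label{sec:col}

If $q$ is radial, then $A(q)=0$ and $(q,e)$ is a solution for every $e$.

\begin{proposition}\label{prop:col}
Let $n\ge2$ and let $q\in\Q_n$ be radial. Then $(q,e)$ is regular for all $e$ outside a proper algebraic subset of $\R^n$. Hence the radial solutions that are not regular form a set of dimension at most $2n$.
\end{proposition}

\begin{proof}
After a rotation $q_k=(x_k,0)$, with the $x_k$ distinct and nonzero. Define $L$ by $(Lh)_k=\sum_{l\ne k}e_lr_{kl}^{-3}(h_k-h_l)$. Then
\[
\mu_k=\sum_{l\ne k}e_lr_{kl}^{-3}\Big(1-\frac{x_l}{x_k}\Big),\qquad N=\diag\mu-L,\qquad H=(\diag\mu+2L)\oplus N .
\]
The solution is regular exactly when $\sum e_kx_k/|x_k|^3\ne0$, the matrix $\diag\mu+2L$ is invertible, and $\rank N\ge n-1$. These conditions define a Zariski open set of vectors $e$, and we must show that it is not empty.

Take $e=(e_1,e_2,0,\dots,0)$ with $e_1e_2\ne0$. Both matrices are then block triangular. The upper left $2\times2$ block of $N$ is nonzero. That of $\diag\mu+2L$ has determinant
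\[
\frac{e_1e_2}{r_{12}^6}\left[\Big(3-\frac{x_2}{x_1}\Big)\Big(3-\frac{x_1}{x_2}\Big)-4\right]=-\frac{3e_1e_2}{x_1x_2\,r_{12}^4}\ne0 .
\]
For $k\ge3$, the $k$-th diagonal entries of $\diag\mu+2L$ and of $N$ are
\[
\sum_{l=1}^2e_lr_{kl}^{-3}\Big(3-\frac{x_l}{x_k}\Big)\qquad\text{and}\qquad-\sum_{l=1}^2e_lr_{kl}^{-3}\,\frac{x_l}{x_k}.
\]
These are nonzero linear forms in $(e_1,e_2)$, because $x_1$ and $x_2$ are distinct and nonzero. So is the sum in (R1). A generic pair $(e_1,e_2)$ therefore gives a regular solution.

Radial configurations form a set of dimension $n+1$, and $(n+1)+(n-1)=2n$.
\end{proof}

\section{The case of odd $n$}\label{sec:odd}

For odd $n$, let $\xi_k(q)$ be $(-1)^k$ times the Pfaffian of the matrix obtained by deleting row $k$ and column $k$ of $A(q)$. The vector $\xi(q)$ is analytic and semialgebraic on $\Q_n$. It is classical that $A(q)\xi(q)=0$, and that $\xi(q)\ne0$ exactly when $q\in\Q_{n,1}$.

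\begin{proposition}\label{prop:odd}
Let $n\ge3$ be odd. There is a semialgebraic set $Y_n\subset\Q_n$ of dimension at most $2n-1$ such that every $q\in\Q_n\setminus Y_n$ is in general position, lies in $\Q_{n,1}$, and makes $(q,\tau\xi(q))$ regular for all $\tau\ne0$. Hence the solutions over $\Q_{n,1}$ that are not regular form a set of dimension at most $2n$.
\end{proposition}

\begin{proof}
Let $Y_n$ consist of the zeros of $\delta(q,\xi(q))$ and the configurations not in general position. By \eqref{eqn:delta} and the homogeneity of $\delta$, its complement has the stated properties. The function $\delta(q,\xi(q))$ is analytic on the connected set $\Q_n$. To bound $\dim Y_n$, it is thus enough to find one regular solution with $q\in\Q_{n,1}$. We argue by induction on $n$.

For $n=3$, start from $q_1=(1,0)$, $q_2=(-1,0)$ and $e=(1,8)$. This two-body solution is regular by the computation in Section~\ref{sec:col}. The field $V$ vanishes on the circle $|p-q_2|=2|p-q_1|$, so this circle lies in the balance curve. By Proposition~\ref{prop:add}, we can put a test body on it, off the axis, so that (R1) and (R2) hold. The new configuration is not radial, so it lies in $\Q_{3,1}$. The $3\times3$ matrix $N$ is nonzero and annihilates the independent vectors $x$ and $y$. This gives (R3).

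Now suppose the claim holds for $n$. Take $q\in\Q_n\setminus Y_n$ and let $\Gamma=\Gamma(q,\xi(q))$. By Proposition~\ref{prop:add} and the Rule of Smoothness, the pairs $(p,p')\in\Gamma\times\Gamma$ at which two test bodies give a regular solution form a set of dimension $2$. By the Rule of Two Bodies, one of these pairs is not in $T(q)$. The matrix $A(q,p,p')$ has rank at least $n-1$, so its kernel has dimension $1$ or $3$. For this pair the dimension is $1$, which completes the induction.

A solution over $\Q_{n,1}$ that is not regular has $e=0$ or $q\in Y_n$. Both cases give sets of dimension at most $2n$.
\end{proof}

\section{The case of even $n$}\label{sec:even}

For even $n$, the set $\Q_{n,2}$ lies in the zero set of the Pfaffian of $A(q)$. We do not know that this zero set is irreducible, so a single example does not suffice. Instead we find a regular solution in almost every fiber.

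\begin{proposition}\label{prop:even}
Let $n\ge4$ be even. The solutions over $\Q_{n,2}$ that are not regular form a set of dimension at most $2n$.
\end{proposition}

\begin{proof}
By relabeling, it suffices to consider the set $W$ of those $q=(q',p)\in\Q_{n,2}$ for which $\ker A(q)$ has a vector with nonzero last entry. By \eqref{eqn:step}, $\dim W\le2n-1$. The Rule of Deletion shows that $q'\in\Q_{n-1,1}$, that $p\in\Gamma(q',\xi(q'))$, and that the vector $e^0=(\xi(q'),0)$ lies in $\ker A(q)$.

Let $W_0$ be the set of $q\in W$ for which $(q,e^0)$ is not regular, and project it to $q'$. Over $q'\notin Y_{n-1}$ the fibers are finite, by Propositions~\ref{prop:odd} and~\ref{prop:add}. Over $Y_{n-1}$, which has dimension at most $2n-3$, they have dimension at most one. Hence $\dim W_0\le2n-2$, and all the solutions over $W_0$ form a set of dimension at most $2n$.

Let $q\in W\setminus W_0$. It is not radial, since $n>2$. By \eqref{eqn:delta}, the polynomial $\delta(q,\cdot)$ does not vanish at $e^0$. Its zeros in the plane $\ker A(q)$ therefore form a set of dimension at most one. So the solutions over $W\setminus W_0$ that are not regular form a set of dimension at most $(2n-1)+1$.
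\end{proof}

\section{Nondegeneracy and finiteness}\label{sec:main}

We now return to masses $m_k>0$ and charges $e_k\ne0$ of arbitrary signs.

\begin{theorem}\label{thm:main}
For every $n\ge2$ there are real algebraic sets $\Sigma_1,\Sigma_2\subset\R^{2n}$, of codimension at least $1$ and at least $2$ respectively, with the following properties.
\begin{enumerate}
\item[(a)] If $(m,e)\notin\Sigma_1$, then every planar central configuration with nonzero multiplier is nondegenerate, both in the plane and in space. Moreover, none of them has a body at the center of mass.
\item[(b)] If $(m,e)\notin\Sigma_2$, then the planar central configurations with nonzero multiplier form finitely many similarity classes.
\end{enumerate}
\end{theorem}

\subsection{Proof of the theorem}
Let $\mathcal I_n$ be the set of solutions of \eqref{eqn:G} that are not regular. By Theorem~\ref{thm:large}, the remark following it, and Propositions~\ref{prop:col}, \ref{prop:odd} and~\ref{prop:even}, the part of $\mathcal I_n$ over $\Q_n$ has dimension at most $2n$ for every $n\ge2$.

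The remaining solutions have a body at the origin, say $q_n=0$. The first $n-1$ bodies then form a solution $(q',e')$ over $\Q_{n-1}$, with $\mu_k-e_n|q_k|^{-3}$ in place of $\mu_k$. The last equation reads
\[
\sum_{k<n}e_kq_k/|q_k|^3=0,
\]
so $(q',e')$ violates (R1). Such pairs form a set of dimension at most $2n-2$. For $n\ge3$ this follows from the previous paragraph, and for $n=2$ it holds because the equation forces $e_1=0$. The original solution is determined by $(q',e')$, $e_n$ and $\mu_n$. We conclude that $\dim\mathcal I_n\le2n$.

Every configuration has exactly one rotation in the slice $\{y_1=y_2,\ x_1<x_2\}$, and $\mathcal I_n$ is invariant under rotations. So the part $\mathcal I_n'$ of $\mathcal I_n$ in this slice has dimension at most $2n-1$. Project $\mathcal I_n'$ to $(e,\mu)\in\R^{2n}$. Let $B_1$ be the image, and let $B_2$ be the set of points with infinite fiber. Then
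\[
\dim B_1\le2n-1,\qquad\dim B_2\le2n-2 .
\]

Outside $B_1$ every solution is regular. At a regular solution the kernel of $H$ is the direction of rotation, which is transverse to the slice. So for fixed $(e,\mu)$ the restriction of $G$ to the slice is an immersion there, and the solution is isolated. A discrete semialgebraic set is finite. Hence for $(e,\mu)\notin B_2$ the slice contains finitely many solutions.

For each $\lambda=\pm1$, the map $(m,e)\mapsto(e,\mu)$ with $\mu_k=-\lambda m_k/e_k$ is semialgebraic and injective. Let $\Sigma_j$ be the Zariski closure of the union of the two preimages of $B_j$. These sets have the required properties. \qed

\subsection{Consequences and an example}
A set of codimension two cannot contain a hypersurface, so part (b) survives any single algebraic constraint on the parameters.

\begin{corollary}
On every irreducible real algebraic set of dimension $2n-1$ in $\R^{2n}$, the conclusion of Theorem~\ref{thm:main}\emph{(b)} holds outside a proper algebraic subset. In particular, it holds for generic neutral systems, those with $e_1+\dots+e_n=0$.
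\end{corollary}

The proof also applies to other ways of relating $\mu$ to the masses.

\begin{corollary}
Consider $n\ge2$ charges of one sign in $\R^3$, in a uniform magnetic field $(0,0,b)$, and fix an angular velocity $\vartheta\ne0$. For $(m,e)$ outside an algebraic set of codimension at least two, only finitely many configurations rotate rigidly about the third axis with angular velocity $\vartheta$, up to rotations about this axis and translations along it.
\end{corollary}

\begin{proof}
All bodies have the same height, since otherwise a highest body would feel a nonzero vertical force. The horizontal equations are \eqref{eqn:G} with $\mu_k=-\vartheta^2m_k/e_k-\vartheta b$. The map $(m,e)\mapsto(e,\mu)$ is again semialgebraic and injective, so we may take the Zariski closure of the preimage of $B_2$.
\end{proof}

\begin{example}
The exceptional sets cannot be omitted; see \cite{Roberts,AP}. Put unit charges at $(\pm\cos t,0)$ and $(0,\pm\sin t)$, and the charge $-1/4$ at the origin. At each outer body the fields of the opposite body and of the central body cancel. Hence \eqref{eqn:G} holds with $\mu_1=\dots=\mu_4=2$ and any $\mu_5$, for all $t\in(0,\pi/2)$. This is a continuum of central configurations with $\lambda=-1$ and positive masses $(2,2,2,2,m_5)$.
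\end{example}

\end{document}
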